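\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[The limit distance between Jenkins-Strebel rays]{A short proof of Amano's formula for the limit distance between Jenkins-Strebel rays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary~32G15, Secondary~30F60}
\keywords{Teichm\"uller distance; Jenkins-Strebel ray; quasiconformal interpolation}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{\bf Remark}

\DeclareMathOperator{\ext}{Ext}

\begin{document}

\begin{abstract}
Amano computed the limit of the Teichm\"uller distance between two Jenkins-Strebel rays that end at the same point of the augmented Teichm\"uller space.
We give a short elementary proof of his formula.
The upper estimate comes from one linear interpolation across each cylinder, and the lower estimate from the extremal lengths of the core curves.
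\end{abstract}

\maketitle

\section{Introduction}
A Jenkins-Strebel differential divides a Riemann surface into flat cylinders, and the associated Teichm\"uller geodesic ray makes these cylinders longer and longer.
Masur \cite{Masur75} proved that two such rays with the same core curves stay a bounded distance apart.
Farb and Masur \cite{FarMas10} found the limit of the distance in the moduli space when the moduli of the cylinders are proportional.
Amano \cite{Amano14} found the limit in the Teichm\"uller space for arbitrary moduli, provided that the rays have the same end point (Theorem \ref{main} below).

Amano's upper estimate follows an idea of Gupta \cite{Gupta14}.
It divides each half of each cylinder into three zones, with parameters chosen separately according as the ratio of the moduli is greater than, less than or equal to $1$.
His lower estimate uses Kerckhoff's distance formula and two theorems of Walsh \cite{Walsh19} on extremal lengths of measured foliations.
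The construction was extended to distinct end points in \cite{Amano14b}, and to a wider class of rays by Hu, Lyu, Miyachi and Qi \cite{HLMQ25}.
A preprint of Lyu and Qi \cite{LyuQi25} takes another route, again based on Walsh's results, and states the formula of Theorem \ref{main} with no condition on the end points.
That statement disagrees with \cite{Amano14b} for rays with equal moduli and distinct end points.

In this paper, we prove Theorem \ref{main} without using any of these results.
As in \cite{Amano14}, we keep the conformal mapping between the end points away from the nodes.
We then join its two sides by a single linear interpolation across the rest of each cylinder.
Linear interpolation in logarithmic coordinates is a standard tool of quasiconformal surgery \cite[Chapter 2]{BraFag14}.
The simplification comes from spreading it over almost the whole cylinder, where it changes the modulus, absorbs the difference between the two flat coordinates and corrects the twisting, all at once and with no case distinction (Lemmas \ref{qc} and \ref{marking}).
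For the lower estimate, we observe that the core curves suffice.
Their extremal lengths were estimated by Kerckhoff \cite{Kerckhoff80}, and we include the short argument (Lemma \ref{core}).

\section{Background}

\subsection{Teichm\"uller spaces}\label{teich}
We fix a Riemann surface $X$ of genus $g$ with $n$ punctures, where $3g-3+n>0$.
A point $[Y,f]$ of the {\it Teichm\"uller space} $T(X)$ is represented by a Riemann surface $Y$ of the same type and an orientation preserving homeomorphism $f:X\to Y$.
The {\it Teichm\"uller distance} is
\[
d_{T(X)}([Y,f],[Y',f'])=\frac12\log\inf_F K(F),
\]
where $F:Y\to Y'$ is quasiconformal, $F\circ f$ is homotopic to $f'$, and $K(F)$ is the maximal dilatation.

We need one fact from surface topology.
Let $X_1\subset X$ be the complement of the interiors of finitely many disjoint closed annuli.
{\it A homeomorphism of $X$ whose restriction to $X_1$ is isotopic to the inclusion is isotopic to a product of powers of the Dehn twists in these annuli.}
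Indeed, by isotopy extension we may assume that it is the identity on $X_1$, and the mapping class group of an annulus is generated by the Dehn twist (see \cite[Propositions 2.4 and 3.20]{FarMar12}).

\subsection{Jenkins-Strebel rays}\label{rays}
Let $q$ be a {\it Jenkins-Strebel differential} on $Y$, and let $\Gamma\subset Y$ be its horizontal critical graph, the punctures being counted as critical points.
Thus $Y-\Gamma$ consists of flat cylinders $C_1,\dots,C_k$ swept out by closed horizontal trajectories.
Their core curves are non-trivial, non-peripheral and pairwise non-homotopic.
If $C_j$ has circumference $a_j$ and height $b_j$, its {\it modulus} is $m_j=b_j/a_j$.
A closed trajectory has the least flat length in its free homotopy class \cite[\S 17]{Strebel84}.

The {\it Jenkins-Strebel ray} $r(t)=[Y_t,f_t]$ from $[Y,f]$ is obtained by multiplying all heights by $e^{2t}$ and keeping $\Gamma$ and the circumferences.
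(This is the usual deformation $x+iy\mapsto e^{-t}x+ie^ty$, rescaled by $e^t$.)
The marking $f_t$ is $f$ followed by this vertical stretch.
Dividing the flat coordinate by $a_j$, we write the $j$-th cylinder of $Y_t$ as
\[
C_j(t)=\{z=x+iy \mid 0<y<L_j\}/\mathbb Z,\qquad L_j=e^{2t}m_j .
\]
We denote by $\gamma_j\subset X$ the preimage under $f_t$ of the middle circle $y=L_j/2$, which does not depend on $t$, and we put $X_0=X-\bigcup_j\gamma_j$.

\subsection{The end point of a Jenkins-Strebel ray}\label{end}
We follow \cite[\S 4.1]{HerSch07}.
Use the coordinate $z$ on the lower half of $C_j(t)$ and the coordinate $iL_j-z$ on the upper half, and prolong the two halves to copies $E_j^1$, $E_j^2$ of $\{y>0\}/\mathbb Z$.
Together with $\Gamma$, these form a possibly disconnected Riemann surface $Y_\infty$, independent of $t$, which contains the complement of the middle circles in $Y_t$.
The {\it height} of a point of $Y_\infty$ is $y$ on $E_j^l$ and $0$ on $\Gamma$.
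Let $Y(R)$ be the set of points of height at most $R$.
If $2R<\min_jL_j$, then $Y(R)$ is also a subset of $Y_t$, and its complement in $Y_t$ consists of the cylinders $\{R<y<L_j-R\}/\mathbb Z$.

Stretching each half cylinder vertically to infinite length is an isotopy from the embedding $f_t:X_0\to Y_\infty$ to a homeomorphism $f_\infty:X_0\to Y_\infty$.
The {\it end point} $r(\infty)$ in the augmented Teichm\"uller space is $Y_\infty$, marked by $f_\infty$, with the ends of $E_j^1$ and $E_j^2$ joined at a node for each $j$.

Let $r'$ be a second ray, whose data we denote by primes, and suppose that its core curves are homotopic in $X$ to those of $r$.
After an isotopy of $f'$, we may assume that $\gamma'_j=\gamma_j$, and we choose the coordinates so that $E_j^l$ and $E_j'^{\,l}$ lie on the same side of $\gamma_j$.
As usual, markings of surfaces with nodes are compared on the complement of the nodes.
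So $r(\infty)=r'(\infty)$ means that there is a conformal mapping
\begin{equation}\label{h}
h:Y_\infty\to Y'_\infty\quad\text{such that $h\circ f_\infty$ is isotopic to $f'_\infty$.}
\end{equation}
In particular, $h$ takes the end of $E_j^l$ to the end of $E_j'^{\,l}$.

\subsection{Extremal lengths}\label{el}
The {\it extremal length} of a simple closed curve $\gamma\subset X$ at $[Y,f]$ is
\[
\ext_{[Y,f]}(\gamma)=\sup_\rho\frac{l_\rho(\gamma)^2}{A_\rho}.
\]
Here $\rho$ is a Borel conformal metric on $Y$ of area $0<A_\rho<\infty$, and $l_\rho(\gamma)$ is the infimum of the $\rho$-lengths of the simple closed curves homotopic to $f(\gamma)$.
We use two basic properties \cite[Chapters I and II]{Ahlfors66}.
If $Y$ contains a cylinder of modulus $L$ with core curve homotopic to $f(\gamma)$, then the extremal length is at most $1/L$.
A $K$-quasiconformal mapping changes extremal lengths by a factor of at most $K$.

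\section{Proof of Theorem}

\begin{thm}[Amano \cite{Amano14}]\label{main}
Let $r$, $r'$ be Jenkins-Strebel rays on $T(X)$ whose cylinders have the same core curves $\gamma_1,\dots,\gamma_k$ up to homotopy, as is the case when their horizontal foliations are topologically equivalent.
Let $m_j$, $m'_j$ be the moduli of the cylinders about $\gamma_j$ at $r(0)$, $r'(0)$.
If $r(\infty)=r'(\infty)$, then
\[
\lim_{t\to\infty}d_{T(X)}(r(t),r'(t))=\frac12\log M,
\quad\text{where}\quad
M=\max_{j=1,\dots,k}\left\{\frac{m'_j}{m_j},\frac{m_j}{m'_j}\right\}.
\]
\end{thm}

\subsection{Upper estimate}
Let $h$ be as in \eqref{h}.
In the coordinate $w=e^{2\pi iz}$, both $E_j^l$ and $E_j'^{\,l}$ are punctured disks, and $h$ extends conformally over $w=0$.
Hence $h(w)=we^{2\pi iv(w)}$ with $v$ holomorphic near $0$.
In other words, for large $y$,
\begin{equation}\label{u}
h(z)=z+u_j^l(z)\ \text{ on }E_j^l,\qquad u_j^l=O(1),\qquad \partial_zu_j^l=O(e^{-2\pi y}),
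\end{equation}
where $u_j^l(z)=v(e^{2\pi iz})$ is holomorphic and has period $1$.
Each $Y(R)$ is compact once its punctures are filled in, so $h$ changes heights by at most a constant $B$ on all of $Y_\infty$.

Fix $\nu=(\nu_1,\dots,\nu_k)\in\mathbb Z^k$.
For large $t$ we define $F=F_{t,\nu}:Y_t\to Y'_t$ as follows.
On $Y(t)$ we put $F=h$.
This is injective, with values in $Y'(t+B)\subset Y'_t$.
The rest of $Y_t$ is covered by the cylinders
\[
S_j=\{t\leq y\leq L_j-t\}/\mathbb Z\subset C_j(t).
\]
In the coordinates of $C_j(t)$ and $C'_j(t)$, the mapping $h$ is given modulo $\mathbb Z$ on the lower and upper boundaries of $S_j$, respectively, by
\[
P(z)=z+u_j^1(z),\qquad Q(z)=z+i(L'_j-L_j)-u_j^2(iL_j-z)+\nu_j .
\]
Both functions are holomorphic on the whole strip $t\leq y\leq L_j-t$ and commute with $z\mapsto z+1$.
On $S_j$ we put
\begin{equation}\label{F}
F=(1-s)P+sQ,\qquad s=\frac{y-t}{L_j-2t}.
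\end{equation}

\begin{lemma}\label{qc}
For each fixed $\nu$, the mapping $F_{t,\nu}$ is a quasiconformal homeomorphism of $Y_t$ onto $Y'_t$ for all large $t$, and $K(F_{t,\nu})\to M$ as $t\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{u}, uniformly on $S_j$, the derivatives $\partial_zP$, $\partial_zQ$ tend to $1$ and $Q-P=i(L'_j-L_j)+O(1)$.
Since $t/L_j\to0$ and $L'_j/L_j=m'_j/m_j$, we get
\begin{equation}\label{DF}
\partial_xF=(1-s)\partial_zP+s\,\partial_zQ\to1,\qquad
\partial_yF=i\,\partial_xF+\frac{Q-P}{L_j-2t}\to i\,\frac{m'_j}{m_j}
\end{equation}
uniformly on $S_j$.
Thus the Jacobian on $S_j$ is positive for large $t$, and the dilatation there tends uniformly to $\max\{m'_j/m_j,m_j/m'_j\}$.
Outside these cylinders, $F$ is conformal.

It remains to check that the piecewise smooth mapping $F$ is a homeomorphism for large $t$.
By \eqref{DF}, $\operatorname{Im}F$ increases along each vertical segment of $S_j$, from at least $t-B>0$ to at most $L'_j-t+B<L'_j$.
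So \eqref{F} does map $S_j$ into $C'_j(t)$.
The mapping $F$ is a local homeomorphism, even along $\partial S_j$, because the two pieces agree there and both have positive Jacobian.
Near the punctures it equals $h$, so it extends to a local homeomorphism between closed surfaces, which is a covering.
A point of $\Gamma'$ has preimages only in $Y(t)$, where $F$ is injective.
Hence the covering has degree one.
\end{proof}

\begin{lemma}\label{marking}
There is $\nu\in\mathbb Z^k$ such that $F_{t,\nu}\circ f_t$ is homotopic to $f'_t$ for all large $t$.
\end{lemma}

\begin{proof}
For large $t$, the homeomorphisms $\varphi_t=(f'_t)^{-1}\circ F_{t,0}\circ f_t$ of $X$ depend continuously on $t$, so they lie in a single isotopy class.
On $X_1=f_t^{-1}(Y(t))$ we have $\varphi_t=(f'_t)^{-1}\circ h\circ f_t$.
Stretching first $f'_t$ and then $f_t$ as in \S\ref{end}, we see that this restriction is isotopic to that of $(f'_\infty)^{-1}\circ h\circ f_\infty$, and hence to the inclusion by \eqref{h}.
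By \S\ref{teich}, the class of $\varphi_t$ is a product of powers of the Dehn twists about $\gamma_1,\dots,\gamma_k$.

Now $F_{t,0}^{-1}\circ F_{t,\nu}$ is the identity on $Y(t)$.
Its lift to the strip covering $S_j$ fixes the lower edge and translates the upper edge by $\nu_j$.
So replacing $0$ by $\nu$ composes the class of $\varphi_t$ with $\nu_j$ Dehn twists about each $\gamma_j$.
We choose $\nu$ to cancel the product above, which does not depend on $t$.
\end{proof}

\subsection{Lower estimate}
The next lemma and the idea of its proof are Kerckhoff's \cite{Kerckhoff80}; see also \cite[\S 2.3]{FarMas10}.

\begin{lemma}\label{core}
Put $c_j=2(a_1+\dots+a_k)/a_j$. Then, for all $t\geq0$,
\[
\frac1{L_j+c_j}\leq\ext_{r(t)}(\gamma_j)\leq\frac1{L_j}.
\]
\end{lemma}

\begin{proof}
The cylinder $C_j(t)$ gives the second inequality.
For the first, let $U\subset Y_t$ be the union of $C_j(t)$ and the $a_j$-neighborhood of $\Gamma$, in the flat metric with circumferences $a_1,\dots,a_k$.
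Let $\rho$ be this metric on $U$ and zero elsewhere.
Each of the other cylinders meets $U$ in two collars of width at most $a_j$, so $A_\rho\leq a_j^2(L_j+c_j)$.

Take a simple closed curve homotopic to $f_t(\gamma_j)$.
If it stays in $U$, its $\rho$-length is its flat length, which is at least $a_j$ by \S\ref{rays}.
Otherwise it has a point outside $U$ in some other cylinder.
It cannot remain in that cylinder, being neither trivial nor homotopic to its core curve, so it crosses a collar of width $a_j$.
Hence $l_\rho(\gamma_j)\geq a_j$, and the first inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\nu$ from Lemma \ref{marking}.
By \S\ref{el} and Lemma \ref{core}, applied to both rays, we have for all large $t$
\[
\max_{j=1,\dots,k}\left\{\frac{L'_j}{L_j+c_j},\frac{L_j}{L'_j+c'_j}\right\}
\leq e^{2d_{T(X)}(r(t),r'(t))}\leq K(F_{t,\nu}).
\]
The left side tends to $M$, and so does the right side by Lemma \ref{qc}.
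\end{proof}

\begin{rem}
The errors in \eqref{DF} are $O(te^{-2t})$, and the left side above is $M+O(e^{-2t})$.
So the proof also gives a rate:
\[
d_{T(X)}(r(t),r'(t))=\frac12\log M+O(te^{-2t}).
\]
\end{rem}

\end{document}
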